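# Explicit Briançon–Skoda and Artin–Rees exponents for singular and non-reduced spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznajdman proved that a Briançon–Skoda theorem holds, with some exponent, on every pure-dimensional analytic germ. We give an explicit exponent. It is linear in a Łojasiewicz exponent of the support and in the arithmetic degrees of the deficiency modules, and examples show that this growth is necessary. We also allow embedded components and arbitrary modules, using an explicit form of Huneke's uniform Artin–Rees theorem. For reduced germs, this bounds Huneke's Briançon–Skoda number with no restriction on the singularities.

## 1. Introduction

### 1.1 Previous results

For a reduced analytic germ $X$ of dimension $d\ge1$, let $\operatorname{bs}(X)$ be the least integer $N\geq 1$ such that $\overline{\mathfrak a^{N+r-1}}\subset\mathfrak a^r$ for all ideals $\mathfrak a\subset\mathcal O_X$ and all $r\ge1$. Briançon and Skoda [BS] proved that $\operatorname{bs}(X)\le d$ for smooth $X$. Huneke [Hu] proved that $\operatorname{bs}(X)$ is always finite, and also proved the uniform Artin–Rees theorem. He raised the problem of estimating $\operatorname{bs}(X)$ by invariants of the ring; see [Hu, Remark 4.14] and the introduction of [ASS].

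For a pure-dimensional, possibly non-reduced germ $Z$, Sznajdman [Sz1, Theorem 1.2] proved that there are Noetherian operators $L_j$ and an integer $N$ such that
$$|L_j\phi|\le C|\mathfrak a|^{N+r-1}\text{ on }Z_{\rm red}\text{ for all }j\quad\Longrightarrow\quad\phi\in\mathfrak a^r .$$
Cid-Ruiz and Jeffries [CJ] proved the analogue for algebras essentially of finite type over a field and without embedded primes. Ma, McDonald, R.G. and Schwede [MMRS] extended Huneke's theorems to quasi-excellent rings of finite dimension. Global versions that bound degrees of polynomials are in [An, Lu]. None of these general theorems bounds the exponent by numerical invariants.

Explicit exponents are known in special cases.

* One can take $N=d$ for pseudo-rational singularities [LT], and $N=d+1$ for $F$-pure and Du Bois singularities [WZ, MMRS].
* There is a formula for irreducible plane curves [Sz2].
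* There is a bound when $Z$ is Cohen–Macaulay and $Z_{\rm red}$ is smooth [Sz1, Theorem 5.1].
* Luo and Polstra [LP, §5] bound the Artin–Rees exponent of a principal ideal in terms of its $F$-pure threshold and a known Briançon–Skoda bound.

For general reduced local rings, Diembeck [Di] obtains the weaker type of containment $(\overline{\mathfrak a^{m+r-1}})^{\mu}\subset\mathfrak a^r$ for $m$-generated $\mathfrak a$, where $\mu$ is an invariant of the ring.

### 1.2 Definitions

Let $A=\mathcal O_{\mathbb C^n,0}$, with maximal ideal $\mathfrak m$. The $A$-modules named $E$ or $M$ are finitely generated, and $e(\cdot)$ denotes multiplicity. A module is *pure of dimension $d$* if all its associated primes have dimension $d$. For an ideal $\mathfrak a=(a_1,\dots,a_m)$ put $|\mathfrak a|=\sum|a_i|$.

**Homological invariants.** Let $E_j$ be the largest submodule of $E$ of dimension at most $j$. The arithmetic degree of $E$ is $\operatorname{adeg}E=\sum_je(E_j/E_{j-1})$. With $K^i(E)=\operatorname{Ext}_A^{n-i}(E,A)$, put
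$$\sigma(E)=\sum_{i<\dim E}\operatorname{adeg}K^i(E),\qquad D(E)=\sum_i\operatorname{adeg}K^i(E)=e(E)+\sigma(E).$$
Then $\sigma(E)=0$ exactly when $E$ is Cohen–Macaulay. Also, $D(E)$ is at most Vasconcelos's homological degree [Va].

**A Łojasiewicz exponent.** Let $X\subset(\mathbb C^n,0)$ be reduced of pure dimension $d\ge1$. Call $\delta\in\mathcal O_X$ *separating* if there are a system of parameters $x=(x_1,\dots,x_d)$ of $\mathcal O_X$ and a holomorphic germ $\varepsilon$ on $(\mathbb C^n\times\mathbb C^n,0)$ such that, for $\xi,\eta\in X$,
$$\varepsilon(\xi,\xi)=\delta(\xi),\qquad\varepsilon(\xi,\eta)=0\ \text{ if }\xi\ne\eta\text{ and }x(\xi)=x(\eta).$$
Let $\mathfrak D$ be the ideal generated by the separating elements. Let $\ell(X)$ be the infimum of the $\gamma>0$ such that
$$|\mathfrak D(\xi)|\ge c\operatorname{dist}(\xi,W)^\gamma\qquad(\xi\in X\text{ near }0)\tag{1}$$
for some $c>0$ and some nowhere dense analytic germ $W\subset X$ containing $0$.

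By Lemma 4.1, $\mathfrak D$ contains the Jacobian ideal of $X$. Moreover $\ell(X)\le e(\mathcal O_X/\delta)$ for every nonzerodivisor $\delta$ in the Jacobian ideal. In particular $\ell(X)$ is finite, and it is $0$ for smooth $X$.

**Noetherian operators.** Let $M\neq 0$ be pure, with reduced support $X$ defined by the ideal $\mathcal I$. Let $\nu=\nu(M)$ be the least integer with $\mathcal I^{\nu+1}M=0$.

Let $\mathcal N_k(M)$ be the set of differential operators $M\to\mathcal O_X$ of order at most $k$. These are the $\mathbb C$-linear maps whose $(k+1)$-fold commutators with elements of $A$ vanish. If $M$ is a quotient of $A^b$, they are the operators $\sum_{|\alpha|\le k}c_\alpha\cdot\partial^\alpha$, with $c_\alpha\in\mathcal O_X^b$, that kill the relations. So $\mathcal N_k(M)$ is a finitely generated $\mathcal O_X$-module. For $M=\mathcal O_Z$ these are the operators of [Sz1].

For a proper ideal $\mathfrak a$ and a real number $\kappa\ge\nu$, we say that $\phi\in M$ has **$\mathfrak a$-order at least $\kappa$** if
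$$|L\phi|\le C_L|\mathfrak a|^{\kappa-k}\ \text{ on }X\text{ near }0,\qquad\text{for all }0\le k\le\nu\text{ and }L\in\mathcal N_k(M).\tag{2}$$
It suffices to test finitely many generators. For integer $\kappa$, every element of $\mathfrak a^\kappa M$ satisfies (2). For $M=\mathcal O_X$, condition (2) says $|\phi|\le C|\mathfrak a|^\kappa$.

### 1.3 New results

**Theorem A.** *Let $M$ be pure of dimension $d$, with reduced support $X$. If $d\geq1$, put*
$$N(M)=d+\nu+(2\nu+1)\,\ell(X)+d^2\sigma(M).$$
*If $d=0$, put $N(M)=\nu+1$. For every proper ideal $\mathfrak a$ and every $r\ge1$, each $\phi\in M$ of $\mathfrak a$-order at least $N(M)+r-1$ lies in $\mathfrak a^rM$.*

Take $M=\mathcal O_Z$ and let the $L_j$ generate $\mathcal N_\nu(M)$. This gives Sznajdman's theorem with the explicit exponent $\lceil N(M)\rceil$ and with operators of order at most $\nu$.

**Theorem B.** *Let $n\ge1$, and let $A$ be $\mathcal O_{\mathbb C^n,0}$ or $\mathbf k[[z_1,\dots,z_n]]$ for an infinite field $\mathbf k$. Let $M'\subset M$ be $A$-modules and put $c=n^2D(M/M')+n-1$. Then*
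$$\mathfrak a^{r+c}M\cap M'\subset\mathfrak a^rM'\qquad\text{for all ideals }\mathfrak a\text{ and all }r\ge1 .$$

Theorem B applies to every Noetherian local ring containing a field, with $n$ the embedding dimension. Indeed, enlarging the residue field and completing is faithfully flat, and one computes $D$ there. If $M/M'$ is Cohen–Macaulay, then $c$ depends only on $n$ and the multiplicity of $M/M'$.

For arbitrary $M\ne0$, a primary decomposition gives an embedding $M\subset\widetilde M=\bigoplus_jM_j$ in which each $M_j$ is a pure quotient of $M$.

**Theorem C.** *Put $N=\max_jN(M_j)+n^2D(\widetilde M/M)+n-1$. If the image of $\phi\in M$ in each $M_j$ has $\mathfrak a$-order at least $N+r-1$, then $\phi\in\mathfrak a^rM$.*

For a pure $d$-dimensional algebraic subscheme $Z\subset\mathbb C^n$, put
$$\sigma_{\rm alg}(Z)=\sum_{q>n-d}\operatorname{adeg}\operatorname{Ext}^q_{\mathbb C[z]}(\mathbb C[Z],\mathbb C[z]),$$
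where degree replaces multiplicity in the definition of $\operatorname{adeg}$.

**Corollary D.** *Let $Z$ be as above, with $d\ge1$ and $b=\deg Z_{\rm red}$. Suppose that the $(\nu+1)$-st power of its nilradical vanishes. Then at every point $p\in Z$,*
$$N(\mathcal O_{Z,p})\le d+\nu+(2\nu+1)\,b(b-1)+d^2\sigma_{\rm alg}(Z).$$
*In particular, if $Z$ is reduced and Cohen–Macaulay, then $\overline{I^{\,d+b(b-1)+r-1}}\subset I^r$ for all ideals $I\subset\mathbb C[Z]$ and all $r\ge1$.*

**Corollary E.** *Let $X$ be a reduced Cohen–Macaulay germ of dimension $d\ge1$ and multiplicity $e$. Let $\Delta$ be the order of vanishing of the discriminant of a generic linear projection $X\to\mathbb C^d$. Then*
$$\frac{\Delta}{2e}<\operatorname{bs}(X)\le d+e\Delta .$$

Section 7 shows that the bounds have the right shape. The value $d+\nu$ is optimal when $\ell=\sigma=0$, and the coefficient $2\nu+1$ is optimal. Linear growth in $\sigma$ and $D$ is necessary, as is quadratic growth in $b$.

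I do not claim that the factors $d^2$ and $n^2$ are optimal. For the special classes listed in §1.1 the known bounds can be smaller. In particular, Theorem A does not include the refinement that replaces $d$ by the number of generators of $\mathfrak a$.

**Method.** We reduce to a parameter ideal $\mathfrak a=(f)$ and regard $M$ as a module over $B=\mathbb C\{f\}$. A residue estimate shows that $\lambda(\phi)$ vanishes to high order for every $B$-linear form $\lambda$ on $M$. A homological estimate converts this into membership.

Using local duality for a reduction goes back to Lipman and Teissier [LT], and using Jacobians as denominators to Lipman and Sathaye [LS]. Treating the non-Cohen–Macaulay locus separately follows [Hu, ASS]. Building Noetherian operators from residues is Björk's idea [Bj]. The products in Lemmas 3.1 and 4.1 are versions of the classical Chow form.

## 2. Standard facts

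In this section and the next, $\mathbf k\{\cdot\}$ denotes either convergent power series over $\mathbf k=\mathbb C$ or formal power series over an infinite field $\mathbf k$. We put $A=\mathbf k\{z_1,\dots,z_n\}$.

**(F1)** [LS, LT] In a regular local ring of dimension at most $m$, where $m\geq 1$, we have $\overline{\mathfrak b^{m+r-1}}\subset\mathfrak b^r$ for all ideals $\mathfrak b$ and all $r\ge1$.

**(F2)** [HS, Chapters 5–8] In a Noetherian local domain, integral dependence on an ideal can be tested on the valuation rings dominating the domain. In a local ring $(S,\mathfrak m_S)$ of dimension $j$, the fibre cone $\bigoplus_h\mathfrak b^h/\mathfrak m_S\mathfrak b^h$ of a proper ideal $\mathfrak b$ has dimension at most $j$. If the residue field is infinite, $\mathfrak b$ has a reduction with $j$ generators. On a reduced analytic germ, $\phi\in\overline{\mathfrak b}$ implies $|\phi|\le C|\mathfrak b|$.

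**(F3)** (Local duality; see [BH, Chapter 3 and §8.1].) We have $\dim K^i(E)\le i$. If $E$ is pure of dimension $d$ and $i<d$, then $\dim K^i(E)\le i-1$; for $i=0$ this means $K^0(E)=0$. If $B=\mathbf k\{s_1,\dots,s_m\}\to A$ is a local $\mathbf k$-algebra map and $E$ is finite over $B$, then $\operatorname{Ext}^q_B(E,B)\cong K^{m-q}(E)$ as $A$-modules.

**(F4)** (Grothendieck residues; [GH, Chapter 5], [Ts].) Let $h=(h_1,\dots,h_n)$ have an isolated zero at $\xi\in\mathbb C^n$. Write $\operatorname{Res}_\xi[\psi\,;h]$ for the residue of $\psi\,dz/(h_1\cdots h_n)$ at $\xi$.

* The pairing $(\psi,\psi')\mapsto\operatorname{Res}_\xi[\psi\psi';h]$ is well defined and perfect on $\mathcal O_{\mathbb C^n,\xi}/(h)$.
* If $h'=\mathsf Hh$ for a holomorphic matrix $\mathsf H$, and $h'$ has an isolated zero at $\xi$, then $\operatorname{Res}_\xi[\psi\,;h]=\operatorname{Res}_\xi[\psi\det \mathsf H\,;h']$. This is the *transformation law*.
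* Under a small holomorphic deformation of $h$ and $\psi$, the sum of the residues at the nearby zeros is an integral over a fixed cycle. It is therefore holomorphic in the parameters and can be differentiated under the integral sign.

## 3. The homological estimate

Fix $f_1,\dots,f_m\in\mathfrak m$ with $m\ge1$. Let $u$ and $T=(T_1,\dots,T_m)$ be indeterminates. Write $(f-uT)$ for the ideal generated by the $f_i-uT_i$.

**Lemma 3.1.** *Let $E$ be pure of dimension $j$, and put $e=e(E)$ and $S=A/\operatorname{Ann}E$. Let $P\subset\mathbf k[T]$ be a prime with $\operatorname{ht}P<m-j$. Then there is $\tilde g\in S[u,T]$, whose image in $S[u,T]/(\mathfrak m,u)=\mathbf k[T]$ is not in $P$, such that*
$$\tilde g\,u^{me}\in(f-uT)\,S[u,T].$$

*Proof.* Let $x_1,\dots,x_j$ generate a reduction of the maximal ideal of $S$. Then $S$ is finite over $A'=\mathbf k\{x_1,\dots,x_j\}$. Since $E$ is pure, it is torsion-free over $A'$, and its rank is $e$.

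Let $K'$ be the fraction field of $A'$, and let $\Omega$ be an algebraic closure of $K'(u,T)$. Triangularize the action of $S$ on $E\otimes_{A'}\Omega$. The diagonal entries are $A'$-algebra maps $\chi_1,\dots,\chi_e:S\to\Omega$, and their values are integral over $A'$.

Take new indeterminates $y_1,\dots,y_m$. The element $\sum_i y_i(f_i-uT_i)$ acts on $E\otimes_{A'}K'[u,T,y]$. Its characteristic polynomial has coefficients in $A'[u,T,y]$, because $A'$ is normal. Its determinant is
$$\Phi=\prod_{\alpha=1}^e\ \sum_{i=1}^m y_i\bigl(\chi_\alpha(f_i)-uT_i\bigr).$$
Let $\mathfrak b\subset A'[u,T]$ be generated by the coefficients of $\Phi$ as a polynomial in $y$. The ring $S$ acts faithfully on $E\otimes_{A'} K'$. So by Cayley–Hamilton, $\Phi$ is a multiple of $\sum_i y_i(f_i-uT_i)$ in $S[u,T,y]$. Hence
$$\mathfrak b\subset(f-uT)\,S[u,T].\tag{3}$$

Let $C$ be the localization of $A'[u,T]$ at the prime $(x,u,P)$. It is regular of dimension $j+1+\operatorname{ht}P\le m$. We claim that $u^e\in\overline{\mathfrak bC}$.

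By (F2) and extension of valuations, it suffices to show $w(\mathfrak b)\le e\,w(u)$ for each valuation $w$ of $\Omega$ whose ring $(V,\mathfrak m_V)$ dominates $C$. By Gauss's lemma,
$$w(\mathfrak b)=\sum_{\alpha=1}^e\min_iw\bigl(\chi_\alpha(f_i)-uT_i\bigr).$$
Suppose that the summand for some $\chi=\chi_\alpha$ exceeds $w(u)$. Then $\chi(f_i)/u\in T_i+\mathfrak m_V$ for all $i$. We have $\chi(S)\subset V$ by integrality. We also have $\chi(\mathfrak mS)\subset\mathfrak m_V$, because $\mathfrak mS=\sqrt{(x)S}$.

Therefore sending $a\in(f)^hS$ to $\chi(a)/u^h$ defines a $\mathbf k$-algebra map from the fibre cone of $(f)S$ to $V/\mathfrak m_V$. Its image is generated by the residues of the $T_i$, so it is $\mathbf k[T]/P$. This ring has dimension $m-\operatorname{ht}P>j$, contradicting (F2). Thus each summand is at most $w(u)$, which proves the claim.

By (F1), $u^{me}\in\mathfrak bC$. Clear the denominator and apply (3). ∎

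Let $B=\mathbf k\{s_1,\dots,s_m\}$, with maximal ideal $\mathfrak n$, and map $B\to A$ by $s_i\mapsto f_i$. If $E/(f)E$ has finite length, then $E$ is finite over $B$. With the convention $\mathfrak n^r=B$ for $r\le0$, put
$$\mathcal B=\bigoplus_{r\in\mathbb Z}\mathfrak n^ru^{-r},\qquad G=B[u,u^{-1}]/\mathcal B=\bigoplus_{r\ge1}(B/\mathfrak n^r)\,u^{-r}.$$
We make $G$ a $B[u,T]$-module by letting $T_i$ act as $s_iu^{-1}\in\mathcal B$. For $\phi\in M$ and $r\geq1$,
$$\phi\otimes u^{-r}=0\text{ in }M\otimes_BG\iff\phi\in(f)^rM.\tag{4}$$

**Proposition 3.2.** *Suppose that $E/(f)E$ has finite length and $0\le q<m-\dim E$. Then $u^{(q+1)m\operatorname{adeg}E}$ kills $\operatorname{Ext}^q_B(E,G)$.*

*Proof.* By the long exact sequences for the filtration $(E_j)$, we may assume that $E$ is pure. Let $e$ and $S$ be as in Lemma 3.1.

On $H^i=\operatorname{Ext}_B^i(E,G)$, the ring $S$ acts through the first argument and $\mathbf k[u,T]$ acts through the second. The two actions of $B$ agree. So $H^i$ is an $S[u,T]$-module killed by $(f-uT)$. Each element of $H^i$ is killed by a power of $u$, hence by a power of $(f)$, hence by a power of $\mathfrak m$.

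Let $P\subset\mathbf k[T]$ be a prime of height at most $q$. Take $\tilde g$ from Lemma 3.1, and let $g\in\mathbf k[T]\setminus P$ be its image. The element $\tilde g-g\in(\mathfrak m,u)$ acts locally nilpotently on $H^i$. Hence $\tilde g$ acts invertibly on the localization $H^i_g$, and
$$u^{me}H^i_g=0\quad\text{for all }i.\tag{5}$$

As $P$ varies, these elements $g$ generate an ideal $\mathfrak d\subset\mathbf k[T]$ contained in no prime of height at most $q$. So the local cohomology $H^i_{\mathfrak d}(\mathbf k[T])$ vanishes for $i\le q$. The module $G$ is the union of the submodules $u^{-h}\mathcal B/\mathcal B$, whose successive quotients are $\mathcal B/u\mathcal B\cong\mathbf k[T]$. Therefore $H^i_{\mathfrak d}(G)=0$ for $i\le q$.

Choose finitely many of the elements $g$ generating $\mathfrak d$. The augmented Čech complex on them gives an exact sequence
$$0\to G\to\check C^0\to\cdots\to\check C^q .$$
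Each $\check C^a$ is a finite sum of localizations of $G$ at products of the chosen elements. Since $E$ is finite over $B$, the functor $\operatorname{Ext}^i_B(E,-)$ commutes with these localizations. By (5), $u^{me}$ kills every $\operatorname{Ext}^i_B(E,\check C^a)$.

Let $G^0=G$, and let $G^a$ be the image of $\check C^{a-1}$ in $\check C^a$ for $1\le a\le q$. For $a<q$ we have exact sequences
$$\operatorname{Ext}_B^{q-a-1}(E,G^{a+1})\to\operatorname{Ext}_B^{q-a}(E,G^a)\to\operatorname{Ext}_B^{q-a}(E,\check C^a).$$
Also $\operatorname{Hom}_B(E,G^q)\subset\operatorname{Hom}_B(E,\check C^q)$. By descending induction on $a$, the element $u^{(q-a+1)me}$ kills $\operatorname{Ext}_B^{q-a}(E,G^a)$. Take $a=0$. ∎

Let $F_\bullet$ be a finite free $B$-resolution of $E$. Since $F_\bullet\otimes_B G=\operatorname{Hom}_B(F_\bullet^*,G)$, there is the standard spectral sequence of $B[u]$-modules
$$\operatorname{Ext}_B^p\bigl(\operatorname{Ext}_B^q(E,B),G\bigr)\ \Longrightarrow\ \operatorname{Tor}^B_{q-p}(E,G).\tag{6}$$
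Its edge map $E\otimes_BG\to\operatorname{Hom}_B(\operatorname{Hom}_B(E,B),G)$ is evaluation.

**Proposition 3.3.** *Let $M$ be pure of dimension $d\ge1$, let $f_1,\dots,f_d$ be a system of parameters for $M$, and put $c=d^2\sigma(M)$. If $\phi\in M$ satisfies $\lambda(\phi)\in\mathfrak n^{r+c}$ for all $\lambda\in\operatorname{Hom}_B(M,B)$, then $\phi\in(f)^rM$.*

*Proof.* Here $m=d$. By (6) and (F3), the kernel of the edge map is filtered by subquotients of the modules $\operatorname{Ext}_B^q(K^{d-q}(M),G)$ for $1\le q\le d-1$. Since $\dim K^{d-q}(M)\le d-q-1$, Proposition 3.2 applies to each of them. Moreover
$$\sum_{q=1}^{d-1}(q+1)\,d\operatorname{adeg}K^{d-q}(M)\le c .$$
So $u^c$ kills the kernel. By hypothesis, $\phi\otimes u^{-r-c}$ lies in the kernel. Hence $\phi\otimes u^{-r}=0$, and (4) finishes the proof. ∎

**Proof of Theorem B.** We may assume that $\mathfrak a$ is proper. By Krull's intersection theorem it suffices to treat the ideals $\mathfrak a+\mathfrak m^h$ for all $h$. So assume that $\mathfrak a$ is $\mathfrak m$-primary, and let $(f_1,\dots,f_n)$ be a reduction of it. We take $m=n$.

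Put $E=M/M'$ and $c'=n^2D(E)$. By (6) and (F3), $\operatorname{Tor}_1^B(E,G)$ is filtered by subquotients of the modules $\operatorname{Ext}_B^{q-1}(K^{n-q}(E),G)$ for $1\le q\le n$. Since $\dim K^{n-q}(E)\le n-q$, Proposition 3.2 applies to each of them. As $\sum_q qn\operatorname{adeg}K^{n-q}(E)\le c'$, the element $u^{c'}$ kills $\operatorname{Tor}_1^B(E,G)$.

Let $\phi\in\mathfrak a^{r+c}M\cap M'$. By (F1), $\phi\in(f)^{r+c'}M$. So $\phi\otimes u^{-r-c'}$ lies in the kernel of $M'\otimes_BG\to M\otimes_BG$, which is a quotient of $\operatorname{Tor}^B_1(E,G)$. Hence $\phi\otimes u^{-r}=0$ in $M'\otimes_BG$. By (4), $\phi\in(f)^rM'\subset\mathfrak a^rM'$. ∎

## 4. Bounding $\ell(X)$

From now on $A=\mathcal O_{\mathbb C^n,0}$. In this section and the next, $X$ is reduced of pure dimension $d\ge1$, and $p=n-d$. The *Jacobian ideal* of $X$ is generated by the $p\times p$ minors of the Jacobian matrix of generators of $\mathcal I$. Part (b) below is a Łojasiewicz inequality of a known type; compare [JKS].

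**Lemma 4.1.** *(a) The Jacobian ideal is contained in $\mathfrak D$.*

*(b) If $\delta\in\mathfrak D$ is a nonzerodivisor of $\mathcal O_X$, then $\ell(X)\le e(\mathcal O_X/\delta)$. If $\delta$ is a unit, the right side is $0$.*

*Proof.* (a) Choose linear coordinates $z=(x,y)\in\mathbb C^d\times\mathbb C^p$ such that $x$ is finite on $X$. For $h_1,\dots,h_p\in\mathcal I$, write
$$h_i(x,y)-h_i(x,y')=\sum_jh_{ij}(x,y,y')\,(y_j-y_j').$$
Then $\varepsilon=\det(h_{ij})$ vanishes if $(x,y)$ and $(x,y')$ are distinct points of $X$. On the diagonal it equals $\det(\partial h_i/\partial y_j)$, so this minor is separating. Generic coordinates are admissible, so such minors generate the Jacobian ideal.

(b) The case of a unit is clear. Otherwise let $x=(x_1,\dots,x_{d-1})$ generate a reduction of the maximal ideal of $\mathcal O_X/\delta$. Then $\pi=(x,\delta):X\to\mathbb C^d$ is a branched covering of degree $\mu=e(\mathcal O_X/\delta)$. Counting points with multiplicity, the function
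$$F(s,z,\omega)=\prod_{\pi(\eta)=s}\omega\cdot(z-\eta)\qquad(z,\omega\in\mathbb C^n)$$
is holomorphic. It satisfies $F(\pi(\xi),\xi,\omega)=0$ for $\xi\in X$. Hence $|F((x(\xi),0),\xi,\omega)|\le C|\delta(\xi)|$ for $|\omega|\le1$.

By compactness, there is $c>0$ such that $\sup_{|\omega|\le1}\prod_{i=1}^\mu|\omega\cdot v_i|\ge c\prod_i|v_i|$ for all $v_i\in\mathbb C^n$. The points of $\pi^{-1}(x(\xi),0)$ lie in $W=X\cap\{\delta=0\}$. So $|\delta(\xi)|\ge c'\operatorname{dist}(\xi,W)^\mu$, which gives (1) with $\gamma=\mu$. ∎

## 5. The residue estimate

**Proposition 5.1.** *Let $M$ be pure of dimension $d\ge1$ with reduced support $X$. Let $f=(f_1,\dots,f_d)$ be a system of parameters for $M$, and let $B=\mathbb C\{s_1,\dots,s_d\}$ act through $s\mapsto f$. If $\phi\in M$ has $(f)$-order at least $\kappa$, then for every $\lambda\in\operatorname{Hom}_B(M,B)$,*
$$\operatorname{ord}_0\lambda(\phi)>\kappa-d-\nu-(2\nu+1)\,\ell(X).$$

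*Proof.* Choose separating generators $\delta_1,\dots,\delta_b$ of $\mathfrak D$, and lift the corresponding systems of parameters to tuples $x^{(1)},\dots,x^{(b)}$ in $A$. Below, $x$ denotes any one of the tuples $f,x^{(1)},\dots,x^{(b)}$.

**Step 1: $\lambda$ is a sum of residues.** The zero set of $x$ meets $X$ only at $0$, so it has dimension $p$. By prime avoidance there is a tuple $g=(g_1,\dots,g_p)$ in $\operatorname{Ann}M$ such that $(g,x)$ is a system of parameters of $A$ for each of our tuples $x$. Let $Y=\{g=0\}$ and $\mathcal O_Y=A/(g)$. Then $X$ is a union of irreducible components of $Y$.

For $\psi\in\mathcal O_Y$ and $\xi\in Y$ near $0$, put
$$\operatorname{res}_x(\psi)(\xi)=\operatorname{Res}_\xi[\psi\,;g,\,x-x(\xi)],\qquad\tau_x(\psi)(s)=\sum_{\xi\in Y,\ x(\xi)=s}\operatorname{res}_x(\psi)(\xi).$$
By (F4), $\tau_f$ is a $B$-linear map $\mathcal O_Y\to B$. The $B$-module $\mathcal O_Y$ is free. The pairing $\tau_f(\psi\psi')$ is perfect modulo $\mathfrak n$ by (F4), hence perfect. Thus $\operatorname{Hom}_B(\mathcal O_Y,B)$ is a free $\mathcal O_Y$-module generated by $\tau_f$. By adjunction,
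$$\lambda=\tau_f\circ\theta\quad\text{for some $A$-linear map }\theta:M\to\mathcal O_Y .$$
Every $\psi\in\theta(M)$ is killed by $\mathcal I^{\nu+1}$. In particular its germ in $\mathcal O_{Y,\xi}$ is zero for $\xi\notin X$, so only points of $X$ contribute residues.

Call $\xi\in X$ *good* if, near $\xi$, the set $Y$ equals $X$ and is smooth, and all our tuples $x$ are local coordinates on $X$. The other points form a nowhere dense analytic set $X'\subset X$. At a good point, the maximal ideal $\mathfrak m_\xi$ of $\mathcal O_{\mathbb C^n,\xi}$ is generated by $\mathcal I$ and $x-x(\xi)$. Hence
$$\mathfrak m_\xi^{\nu+1}\psi\subset(g,\,x-x(\xi))\qquad\text{for }\psi\in\theta(M).\tag{7}$$

**Step 2: Noetherian operators.** Let $\delta=\delta_i$ and $x=x^{(i)}$, and let $\varepsilon$ be the corresponding germ. Put
$$H(a,a')=\sum_{k=\nu+1}^{2\nu+1}\binom{2\nu+1}{k}(a')^k(a-a')^{2\nu+1-k},\qquad\tilde\varepsilon(\xi,z)=H\bigl(\varepsilon(\xi,\xi),\varepsilon(\xi,z)\bigr).$$
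Then $H$ is divisible by $(a')^{\nu+1}$, and $a^{2\nu+1}-H$ is divisible by $(a-a')^{\nu+1}$. So $\tilde\varepsilon(\xi,\cdot)\equiv\delta(\xi)^{2\nu+1}$ modulo $\mathfrak m_\xi^{\nu+1}$. At every other point $\eta\in X$ of the same $x$-fibre, $\tilde\varepsilon(\xi,\cdot)\in\mathfrak m_\eta^{\nu+1}$.

If this fibre consists of good points, (7) gives
$$\delta(\xi)^{2\nu+1}\operatorname{res}_x(\psi)(\xi)=\tau_x\bigl(\tilde\varepsilon(\xi,\cdot)\,\psi\bigr)(x(\xi))\qquad\text{for }\psi\in\theta(M).$$
The right side is holomorphic in $\xi\in\mathbb C^n$ near $0$, by (F4). By continuity the identity holds at all good points. Thus $L=\delta^{2\nu+1}\operatorname{res}_x\circ\,\theta$ defines a $\mathbb C$-linear map $M\to\mathcal O_X$.

Taking the commutator of $L$ with $a\in A$ inserts the factor $a-a(\xi)$ into the residue at $\xi$. By (7), it follows that $L\in\mathcal N_\nu(M)$. For a multi-index $\beta\in\mathbb N^d$ with $|\beta|\le\nu$, put
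$$\operatorname{res}_x^\beta(\psi)(\xi)=\operatorname{Res}_\xi\bigl[(f-f(\xi))^\beta\psi\,;g,\,x-x(\xi)\bigr].$$
Taking $|\beta|$ commutators of $L$ with components of $f$, we obtain
$$L^\beta:=\delta^{2\nu+1}\operatorname{res}_x^\beta\circ\,\theta\ \in\ \mathcal N_{\nu-|\beta|}(M).\tag{8}$$

**Step 3: change of parameters.** Near a good point, use $s=f|_X$ as coordinates on $X$. We claim that for $\psi\in\theta(M)$,
$$\operatorname{res}_f(\psi)=\sum_{|\beta|\le\nu}\frac{(-1)^{|\beta|}}{\beta!}\,\partial_s^\beta\Bigl(\det\frac{\partial x}{\partial s}\cdot\operatorname{res}_x^\beta(\psi)\Bigr).\tag{9}$$

Locally $f=F(x)$ on $X$ for a biholomorphism $F$. In the ambient space write $F_i=F_i(x)$ and $\rho_i=f_i-F_i$. Each $\rho_i$ vanishes on $X$, which locally equals $Y$. So locally $\rho_i^{K+1}\in(g)$ for some $K\ge\nu$. Therefore
$$(F_i-s_i)^{K+1}\equiv(f_i-s_i)\sum_{k=0}^K(F_i-s_i)^{K-k}(-\rho_i)^k\pmod{(g)}.$$
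Let $\xi=\xi(s)$ be the point of $X$ with coordinates $s$. We apply the transformation law and use that $\rho^\beta\psi\in(g)$ for $|\beta|>\nu$. Then we differentiate under the integral sign. This gives
$$\begin{aligned}\operatorname{res}_f(\psi)(\xi)&=\sum_{|\beta|\le\nu}\operatorname{Res}_\xi\bigl[(-\rho)^\beta\psi\,;g,\,(F_1-s_1)^{\beta_1+1},\dots,(F_d-s_d)^{\beta_d+1}\bigr]\\&=\sum_{|\beta|\le\nu}\frac{(-1)^{|\beta|}}{\beta!}\,\partial_s^\beta\operatorname{Res}_{\xi(s)}\bigl[\rho^\beta\psi\,;g,\,F(x)-s\bigr].\end{aligned}$$
Now $F(x)-s=\mathsf H\cdot(x-x(\xi))$ for a holomorphic matrix $\mathsf H$. Modulo $(x-x(\xi))$ we have $\mathsf H\equiv F'(x(\xi))$ and $\rho\equiv f-f(\xi)$. By the transformation law, the last residue equals $\det(\partial x/\partial s)\operatorname{res}_x^\beta(\psi)(\xi)$. This proves (9).

**Step 4: orders along generic rays.** The set $f(X')$ lies in a hypersurface germ in $(\mathbb C^d,0)$. Choose a ball $U\subset\mathbb C^d$ whose closure misses the tangent cone of that hypersurface. For small $t\ne0$ and $a\in U$, all points of $X\cap f^{-1}(ta)$ are good. They form a finite covering of $\{0<|t|<t_0\}\times U$.

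This covering becomes trivial after a substitution $t=\zeta^h$. Let $\xi_j(\zeta,a)$ be its sections, so that $f(\xi_j)=ta$. They are bounded, so they extend holomorphically across $\zeta=0$, and $\xi_j(0,a)=0$.

Consider functions $\zeta^{k}\Psi(\zeta,a)$ with $k\in\mathbb Z$ and $\Psi$ holomorphic near $\{0\}\times U$. Let $v$ be the order in $\zeta$ divided by $h$. This is a valuation with $v(t)=1$, and it is unchanged when $U$ is shrunk. Write $v_j(\varphi)=v(\varphi\circ\xi_j)$. We need four properties.

1. *If $\varphi\in\mathcal O_X$ and $|\varphi|\le C|f|^\gamma$, then $v_j(\varphi)\ge\gamma$.* This holds because $f(\xi_j)=ta$.

2. *$v_j(\partial_{s_i}\varphi)\ge v_j(\varphi)-1$.* This holds because $\partial_{s_i}=t^{-1}\partial_{a_i}$ along $\xi_j$.

3. *$v_j(\det(\partial x/\partial s))>-d$.* Indeed, the determinant equals $t^{-d}\det\bigl(\partial(x\circ\xi_j)/\partial a\bigr)$, and $x\circ\xi_j$ vanishes identically at $\zeta=0$.

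4. *$\min_iv_j(\delta_i)\le\ell(X)$.* Let $W$ and $\gamma$ satisfy (1). Choose $a\in U$ outside the tangent cone of a hypersurface containing $f(W)$. Then $\operatorname{dist}(ta,f(W))\ge c|t|$ for small $t$. Since $f$ is Lipschitz, $\operatorname{dist}(\xi_j,W)\ge c'|t|$. By (1), $\sum_i|\delta_i(\xi_j)|\ge c''|t|^\gamma$, so $\min_iv_j(\delta_i)\le\gamma$. Now take the infimum over $\gamma$.

Property 4 is what makes the estimate independent of $f$.

For each $j$, choose $\delta=\delta_i$ with $v_j(\delta)\le\ell(X)$, and let $x=x^{(i)}$. Shrink $U$ so that $\delta\circ\xi_j$ is a power of $\zeta$ times a unit. The hypothesis on $\phi$, together with (8) and property 1, gives
$$v_j\bigl(\operatorname{res}^\beta_x(\theta\phi)\bigr)\ge\kappa-(\nu-|\beta|)-(2\nu+1)\,\ell(X).$$
By (9) and properties 2 and 3,
$$v_j\bigl(\operatorname{res}_f(\theta\phi)\bigr)>\kappa-d-\nu-(2\nu+1)\,\ell(X).$$
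Finally, $\lambda(\phi)(ta)=\sum_j\operatorname{res}_f(\theta\phi)(\xi_j)$ by Step 1. The value of $v$ on the left side is $\operatorname{ord}_0\lambda(\phi)$. ∎

## 6. Proofs of the remaining results

**Proof of Theorem A.** If $d=0$, then $\mathfrak m^{\nu+1}M=0$, so every linear functional $L$ on $M$ lies in $\mathcal N_\nu(M)$. Since $|\mathfrak a|$ vanishes at $0$, condition (2) forces $L\phi=0$ for all $L$. Hence $\phi=0$.

Let $d\ge1$. The hypothesis persists when $\mathfrak a$ is enlarged to $\mathfrak a+\mathfrak m^h$. By Krull's intersection theorem we may therefore assume that $\mathfrak a$ is $\mathfrak m$-primary. Choose $f_1,\dots,f_d\in\mathfrak a$ generating a reduction of $\mathfrak a\mathcal O_X$. Then $f$ is a system of parameters for $M$, and $|\mathfrak a|\le C|f|$ on $X$. So $\phi$ has $(f)$-order at least $N(M)+r-1$.

By Proposition 5.1, $\operatorname{ord}_0\lambda(\phi)>d^2\sigma(M)+r-1$ for every $\lambda\in\operatorname{Hom}_B(M,B)$. That is, $\lambda(\phi)\in\mathfrak n^{r+d^2\sigma(M)}$. By Proposition 3.3, $\phi\in(f)^rM\subset\mathfrak a^rM$. ∎

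**Proof of Theorem C.** Put $c=n^2D(\widetilde M/M)+n-1$. Theorem A, applied to each $M_j$, gives $\phi\in\mathfrak a^{r+c}\widetilde M\cap M$. Theorem B then gives $\phi\in\mathfrak a^rM$. ∎

Conditions on the embedded components cannot be omitted. Suppose that $a\phi=0$, where $a$ vanishes on no component of $X=\operatorname{Supp}M$. For any operator $L:M\to\mathcal O_X$ of order at most $k$, the $(k+1)$-fold commutator with $a$ gives $a^{k+1}L\phi=0$. Hence $L\phi=0$.

**Proof of Corollary D.** Put $X=Z_{\rm red}$. Passing to the analytic local ring at a point commutes with $\operatorname{Ext}$ and preserves purity and multiplicities. Multiplicity is at most degree. So the local $\sigma$ is at most $\sigma_{\rm alg}(Z)$, and the local $\nu$ is at most the global one. It remains to show that $\ell\le b(b-1)$ at each point. We may assume $d<n$.

Choose generic linear forms $x=(x_1,\dots,x_d)$ and $y$. Counting points with multiplicity, $P(s,t)=\prod_{\eta\in X,\,x(\eta)=s}(t-y(\eta))$ is a polynomial of degree $b$. Consider the polynomial
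$$\varepsilon(\xi,\eta)=\frac{P(x(\xi),y(\xi))-P(x(\xi),y(\eta))}{y(\xi)-y(\eta)}.$$
It vanishes when $\xi\ne\eta$ are points of $X$ in one $x$-fibre. Indeed, $y(\xi)$ and $y(\eta)$ are then either two distinct roots of $P(x(\xi),\cdot)$ or one multiple root.

So $\delta=\partial_tP(x,y)$ is separating at every point of $X$. It has degree at most $b-1$. It vanishes on no component of $X$, because $y$ separates the points of a generic fibre. By Bézout's theorem, $e(\mathcal O_X/\delta)\le b(b-1)$ at every point, and Lemma 4.1(b) applies.

The last assertion follows from Theorem A and (F2), because analytic local rings are faithfully flat over algebraic ones. ∎

**Proof of Corollary E.** The projection $x$ generates a reduction of the maximal ideal, and $\mathcal O_X$ is free of rank $e$ over $B=\mathbb C\{x\}$. Let $\mathsf b=(b_1,\dots,b_e)^t$ be a basis and put $\mathsf T=(\operatorname{Tr}(b_ib_j))$. Then $\Delta=\operatorname{ord}_0\det\mathsf T$.

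*Upper bound.* Put $\varepsilon(\xi,\eta)=\mathsf b(\xi)^t\operatorname{adj}\bigl(\mathsf T(x(\xi))\bigr)\,\mathsf b(\eta)$. List a fibre as $\eta_1,\dots,\eta_e$, with multiplicity, and put $\mathsf V=(b_i(\eta_k))$. Over that fibre $\mathsf T=\mathsf V\mathsf V^t$. So $\mathsf V^t\operatorname{adj}(\mathsf T)\mathsf V$ is $\det\mathsf T$ times the identity. Hence $\delta=\det\mathsf T(x)$ is separating. Since $e(\mathcal O_X/\delta)=e\Delta$, Lemma 4.1(b) and Theorem A give $\operatorname{bs}(X)\le d+e\Delta$.

*Lower bound.* Let $N=\operatorname{bs}(X)$. Let $V\subset\operatorname{Frac}B$ be the valuation ring of $\operatorname{ord}_0$, with uniformizer $x_1$. Put $\Lambda=\mathcal O_X\otimes_BV$, and let $\bar\Lambda$ be its normalization.

Write $\alpha\in\bar\Lambda$ as $\phi/a$, with $\phi\in\mathcal O_X$ and with $a\in B$ nonzero of order $k\ge N$. The characteristic polynomial of $\alpha$ has coefficients in $V$. So the $i$-th coefficient of the characteristic polynomial of $\phi$ over $B$ has order at least $ik$. Thus $\phi\in\overline{(x)^k}\subset(x)^{k-N+1}$, and $x_1^{N-1}\alpha\in\Lambda$.

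It follows that $\bar\Lambda/\Lambda$ has length at most $e(N-1)$ over $V$. Ramification is tame in characteristic zero, so the discriminant of $\bar\Lambda$ over $V$ has order less than $e$. Therefore
$$\Delta=2\operatorname{length}_V(\bar\Lambda/\Lambda)+\operatorname{ord}\operatorname{disc}(\bar\Lambda/V)<2eN.\qquad∎$$

## 7. Sharpness

Call a real number an *exponent for $M$* if Theorem A holds with that number in place of $N(M)$.

**1. The value $d+\nu$ is optimal.** This extends Sznajdman's one-dimensional example [Sz1, Example 1.3]. Let $M=\mathbb C\{x_1,\dots,x_d,w\}/(w^{\nu+1})$, so that $N(M)=d+\nu$. Take
$$\mathfrak a=(x_1^k-w,\,x_2^k,\dots,x_d^k),\qquad\phi=x_1^{k\nu}(x_1\cdots x_d)^{k-1}.$$
Then $M/\mathfrak aM=\mathbb C\{x\}/(x_1^{k(\nu+1)},x_2^k,\dots,x_d^k)$, so $\phi\notin\mathfrak aM$. For large $k$, an operator of order $j$ satisfies $|L\phi|\le C|\mathfrak a|^{d+\nu-(d+j)/k}$ on $X$. Letting $k\to\infty$ shows that no number below $d+\nu$ works, whichever finite set of operators is used.

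**2. The coefficient $2\nu+1$ is optimal.** Let $M=\mathbb C\{x,y\}/(y^2-x^{2k})^{\nu+1}$. Here $\sigma=0$. Also $\ell\le k$, because $y\in\mathfrak D$ and $|y|=|x|^k$ on $X$. Take $\mathfrak a=(x)$ and
$$\phi=\int_0^y(t^2-x^{2k})^\nu\,dt.$$
Modulo $x$, the element $\phi$ is a nonzero multiple of $y^{2\nu+1}$, so $\phi\notin\mathfrak aM$. Modulo $(y\mp x^k)^{\nu+1}$, it is a constant times $x^{(2\nu+1)k}$. So an operator of order $j\le\nu$ satisfies $|L\phi|\le C|x|^{(2\nu+1)k-j}$ on both branches. Every exponent therefore exceeds $(2\nu+1)k$, while $N(M)\le(2\nu+1)k+\nu+1$.

**3. Linear growth in $\sigma$ is necessary.** Let
$$M=\mathbb C\{x,y,w_1,w_2\}/\bigl((w_1,w_2)^2,\ xw_1-y^kw_2\bigr).$$
As a $\mathbb C\{x,y\}$-module, $M\cong\mathbb C\{x,y\}\oplus(x,y^k)$. So $M$ is pure, with $d=2$, $\nu=1$, $\ell=0$ and $\sigma=k$.

Operators of order $0$ kill $w_1$. An operator $L$ of order at most $1$ satisfies $xL(w_1)=L(xw_1)=L(y^kw_2)=y^kL(w_2)$, so $y^k$ divides $L(w_1)$. Thus $w_1$ has $(x,y)$-order at least $k+1$, but $w_1\notin(x,y)M$. Every exponent exceeds $k+1$, while $N(M)=4k+3$.

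**4. Quadratic growth in the degree is necessary.** The reduced curve $(y-x^k)^2=y^{2k}$, with $k\ge2$, has degree $b=2k$. On it, near the origin, $\phi=y-x^k$ satisfies $|\phi|=|y|^k\le C|x|^{k^2}$. Since $\mathcal O_X/(x)=\mathbb C\{y\}/(y^2)$, we have $\phi\notin(x)$. Hence $\operatorname{bs}(X)>b^2/4$.

**5. Linear growth in Theorem B is necessary.** Take $M=A$, $M'=(z_1^k)$ and $\mathfrak a=(z_1)$. Any Artin–Rees exponent is at least $k=D(M/M')$.
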